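\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\ob}{{\mathsf b}}
\newcommand{\od}{{\mathsf d}}
\newcommand{\hob}{\hat{\mathsf b}}
\newcommand{\hod}{\hat{\mathsf d}}
\newcommand{\normal}{{\mathsf N}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\approxP}{\stackrel{\mathrm P}{\simeq}}
\newcommand{\id}{\boldsymbol I}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bC}{\boldsymbol C}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bK}{\boldsymbol K}
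\newcommand{\bM}{\boldsymbol M}
\newcommand{\bP}{\boldsymbol P}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bPi}{\boldsymbol \Pi}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}

\begin{document}

\title{State Evolution for Non-Separable Approximate Message Passing\\
by Backward Planting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximate Message Passing (AMP) alternates multiplications by a random matrix with
nonlinear maps. Berthier, Montanari and Nguyen proved that, for a Gaussian matrix and
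Lipschitz maps that need not be separable, the iterates behave in high dimension like a
Gaussian process whose covariance is given by \emph{state evolution}.

We give a short proof of this theorem. We draw the Gaussian process first, and write it into
an independent Gaussian matrix one row at a time, from the last iteration to the first.
In this order, the law of the matrix is preserved exactly, whether or not the directions of
the rows are orthogonal, or even linearly independent. The proof therefore requires no
conditional law of the matrix given the iterates, no orthogonalization of random vectors,
and no perturbation argument for singular covariances.
\end{abstract}

\section{Introduction}

Approximate Message Passing (AMP) was proposed for compressed sensing in \cite{DMM09}, and has
become a standard tool in high-dimensional estimation; see \cite{FVRS22} for a survey.
Starting from a matrix $\bA\in\R^{m\times n}$ and a vector $\bu^0\in\R^n$, it computes
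\begin{align}
\bv^{t}&=\bA e_t(\bu^t)-\ob_t\,g_{t-1}(\bv^{t-1})\,,\label{eq:v}\\
\bu^{t+1}&=\bA^{\sT}g_t(\bv^t)-\od_t\,e_t(\bu^t)\,,\label{eq:u}
\end{align}
for $t\ge0$, where $e_t:\R^n\to\R^n$ and $g_t:\R^m\to\R^m$ are given and $g_{-1}=0$.
For Gaussian $\bA$ and the right choice of the Onsager coefficients $\ob_t,\od_t$, the
iterates are asymptotically Gaussian. Their covariances obey a deterministic recursion called
\emph{state evolution}.

Bayati and Montanari \cite{BM11} proved this for functions that act coordinatewise, using
Bolthausen's conditioning technique \cite{Bol14}. Berthier, Montanari and Nguyen \cite{BMN20}
extended it to arbitrary Lipschitz functions. Conditioning brings in the inverse of the Gram
matrix of the vectors already multiplied by $\bA$, and this Gram matrix can be singular.
Accordingly, \cite{BMN20} analyzes an auxiliary iteration under a non-degeneracy assumption,
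compares it with AMP, enforces non-degeneracy by a random perturbation, and finally removes the
perturbation.

The simplest later proof that we know is due to Reeves \cite{Ree25}. He couples $\bA$ with the
Gaussian process so that the latter nearly solves the iteration, and concludes by Lipschitz
stability. We keep this plan and replace the coupling. In \cite{Ree25}:
\begin{itemize}
\item The outputs of the nonlinearities are orthogonalized adaptively. Gaussian vectors are
extracted from $\bA$ along the resulting directions, with corrections taken from a second
random matrix, and are then shown to be independent.
\item The error is controlled by multiplying the empirical Gram matrix by the inverse Cholesky
factor of the covariance. The resulting bounds \cite[Section 3.2]{Ree25} assume a positive
definite covariance, which the theorem of \cite{BMN20} does not.
\end{itemize}
Our coupling rests on two observations:
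\begin{enumerate}
\item Overwriting one row of a Gaussian matrix, in any fixed direction, by a fresh Gaussian
vector does not change its law. If rows are overwritten \emph{backward in time}, this remains
true when each direction is an arbitrary function of the earlier Gaussian vectors.
\item Orthogonality is then needed only to evaluate the matrix, and for this purpose it may be
approximate. A deterministic change of variables, independent of $n$, provides it. Degenerate
iterations are simply those at which no row is overwritten.
\end{enumerate}
The construction is the single formula (\ref{eq:plant}), and the Onsager correction appears as
the transposed term in its expansion (\ref{eq:expand}). The only results we quote are three
classical facts, listed in Appendix~\ref{app:tools}.

Section~\ref{sec:related} discusses other work. Sections~\ref{sec:main} and~\ref{sec:sym}
state the theorem for rectangular and for symmetric matrices. The symmetric case is proved in
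Section~\ref{sec:proof}, and the rectangular case is deduced from it in Section~\ref{sec:asym}.

\section{Further related work}\label{sec:related}

Decomposing AMP along an adaptive orthonormal basis was used before \cite{Ree25} by Li and Wei
\cite{LW22}, for separable functions. The equivalence between the conclusion of \cite{BMN20}
and the existence of a coupling is noted in \cite[Appendix C]{RNR24}. Both \cite{LW22} and
\cite{Ree25} give bounds at finite $n$. We aim only at the asymptotic theorem of \cite{BMN20}.

The idea of building the matrix from the Gaussian vectors also has precedents. Lu's
Householder Dice \cite{Lu21} simulates iterations on a Gaussian matrix by nested substitutions
of fresh rows and columns, with Householder reflections keeping the directions exactly
orthogonal. Chen, Shen and Xu \cite{CSX26} analyze AMP for single-index models by generating
Gaussian vectors first and constructing the iterates and the matrix from them.
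Formula (\ref{eq:plant}) belongs to this family, and relies on the same rotational invariance
as Bolthausen's technique. What we add is that exact orthogonality can be dropped, and that
the difficulty with singular covariances disappears with it. The use of the Poincar\'e
inequality and of Stein's lemma follows \cite{BMN20}. The reduction from rectangular to
symmetric matrices is that of \cite{JM13,BMN20}.

Other approaches to the asymptotics of such iterations include the moment method \cite{BLM15},
the dynamical cavity method \cite{DGPZ26}, and Gaussian comparison \cite{Pan26}. Non-separable
AMP with non-Gaussian matrices, which we do not consider, is studied in \cite{LWF25}.

\section{Main results}\label{sec:main}

\subsection{Definitions}

All vectors, matrices and functions may depend on $n$, and limits are taken as $n\to\infty$.
For random scalars, vectors or matrices, $X\approxP Y$ means that $\|X-Y\|_{\op}\to0$ in
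probability. For vectors this is the Euclidean norm, without normalization.
The notation $(\bZ^1,\dots,\bZ^\ell)\sim\normal(0,\bK\otimes\id_n)$ means that the $n\times\ell$
matrix with columns $\bZ^1,\dots,\bZ^\ell$ has i.i.d.\ $\normal(0,\bK)$ rows.

A sequence of maps is \emph{uniformly Lipschitz} if its Lipschitz constants are bounded in $n$.
A sequence $\phi_n:\R^{d}\to\R$, $d=d(n)$, is \emph{uniformly pseudo-Lipschitz} of order $k\ge1$
if, for some $L$ independent of $n$ and all $\bx,\by$,
\begin{equation}\label{eq:PL}
|\phi_n(\bx)-\phi_n(\by)|\le L\left(1+\Big(\frac{\|\bx\|_2}{\sqrt d}\Big)^{k-1}
+\Big(\frac{\|\by\|_2}{\sqrt d}\Big)^{k-1}\right)\frac{\|\bx-\by\|_2}{\sqrt d}\,.
\end{equation}
Below, $d$ is always of order $n$, so replacing $\sqrt d$ by $\sqrt n$ only changes $L$.

\subsection{State evolution}

Let $m/n\to\delta\in(0,\infty)$, and let $\bu^0,e_t,g_t$ be deterministic. State evolution
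defines symmetric arrays $(\Sigma_{s,t})_{s,t\ge0}$ and $(\Tau_{s,t})_{s,t\ge1}$ recursively by
\begin{equation}\label{eq:SEasym}
\Sigma_{s,t}=\lim_{n\to\infty}\frac1m\E\big\<e_s(\bZ_\tau^s),e_t(\bZ_\tau^t)\big\>\,,\qquad
\Tau_{s+1,t+1}=\lim_{n\to\infty}\frac1m\E\big\<g_s(\bZ_\sigma^s),g_t(\bZ_\sigma^t)\big\>\,,
\end{equation}
for $0\le s\le t$. Here $\bZ_\tau^0=\bu^0$, and the families
$(\bZ_\sigma^t)_{t\ge0}\sim\normal(0,\Sigma\otimes\id_m)$ and
$(\bZ_\tau^t)_{t\ge1}\sim\normal(0,\Tau\otimes\id_n)$ are independent. The hypotheses are:
\begin{enumerate}[font=\bfseries,label=(B\arabic*)]
\item The entries of $\bA$ are i.i.d.\ $\normal(0,1/m)$.
\item For every $t$, both $e_t$ and $g_t$ are uniformly Lipschitz.
\item $\|\bu^0\|_2/\sqrt n$ is bounded.
\item The limits in (\ref{eq:SEasym}) exist and are finite.
\end{enumerate}
The Onsager coefficients are $\ob_0=0$ and
\begin{equation}\label{eq:ons}
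\ob_t=\frac1m\E\big[\dv e_t(\bZ_\tau^t)\big]\quad(t\ge1)\,,\qquad
\od_t=\frac1m\E\big[\dv g_t(\bZ_\sigma^t)\big]\quad(t\ge0)\,.
\end{equation}
The divergence of a Lipschitz map exists almost everywhere, so each coefficient is well defined
and bounded in $n$ when the corresponding variance $\Tau_{t,t}$ or $\Sigma_{t,t}$ is positive.
When that variance is zero, the coefficient may be any bounded deterministic sequence.

\begin{thm}[{\cite[Theorem 1]{BMN20}}]\label{thm:asym}
Assume (B1)--(B4) and fix $t\ge1$. For every uniformly pseudo-Lipschitz sequence
$\phi_n:(\R^n\times\R^m)^t\times\R^n\to\R$, of any order, the iterates
(\ref{eq:v})--(\ref{eq:u}) satisfy
\[
\phi_n\big(\bu^0,\bv^0,\bu^1,\dots,\bv^{t-1},\bu^t\big)\approxP
\E\big[\phi_n\big(\bu^0,\bZ_\sigma^0,\bZ_\tau^1,\dots,\bZ_\sigma^{t-1},\bZ_\tau^t\big)\big]\,.
\]
\end{thm}

The coefficients can also be estimated along the way.

\begin{coro}[{\cite[Corollary 2]{BMN20}}]\label{coro:emp}
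Run (\ref{eq:v})--(\ref{eq:u}) with $\ob_t,\od_t$ replaced by measurable functions
$\hob_t,\hod_t$ of the iterates already computed. If $\hob_t\approxP\ob_t$ and
$\hod_t\approxP\od_t$ for each $t$, then Theorem~\ref{thm:asym} holds for the new iterates.
\end{coro}

\begin{remark}
These hypotheses are slightly weaker than those of \cite{BMN20}. Conditions (B4)--(B6) there
ask for limits of the type (\ref{eq:SEasym}) at every covariance, whereas we use them only along
the recursion. We also do not require $\Sigma_{s,s},\Tau_{s,s}>0$.
\end{remark}

\section{Symmetric AMP}\label{sec:sym}

A symmetric matrix has law $\GOE(n)$ if its entries on and above the diagonal are independent,
$\normal(0,2/n)$ on the diagonal and $\normal(0,1/n)$ above it. This law is invariant under
orthogonal changes of basis. Given deterministic $\bx^0\in\R^n$ and $f_t:\R^n\to\R^n$, with
$f_{-1}=0$, symmetric AMP is the iteration
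\begin{equation}\label{eq:AMP}
\bx^{t+1}=\bA f_t(\bx^t)-\ob_t\,f_{t-1}(\bx^{t-1})\,,\qquad t\ge0\,.
\end{equation}
Its state evolution and Onsager coefficients are
\begin{equation}\label{eq:SE}
K_{s+1,t+1}=\lim_{n\to\infty}\frac1n\E\big\<f_s(\bZ^s),f_t(\bZ^t)\big\>\quad(s,t\ge0)\,,\qquad
\ob_t=\frac1n\E\big[\dv f_t(\bZ^t)\big]\quad(t\ge1)\,,
\end{equation}
where $\bZ^0=\bx^0$ and $(\bZ^t)_{t\ge1}\sim\normal(0,K\otimes\id_n)$. As before $\ob_0=0$, and
$\ob_t$ is any bounded deterministic sequence if $K_{t,t}=0$. The hypotheses become:
\begin{enumerate}[font=\bfseries,label=(A\arabic*)]
\item $\bA\sim\GOE(n)$.
\item Every $f_t$ is uniformly Lipschitz.
\item $\|\bx^0\|_2/\sqrt n$ is bounded.
\item The limits in (\ref{eq:SE}) exist and are finite.
\end{enumerate}

\begin{thm}[{\cite[Theorem 3]{BMN20}}]\label{thm:sym}
Assume (A1)--(A4) and fix $\ell\ge1$. For every uniformly pseudo-Lipschitz sequence
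$\phi_n:(\R^n)^{\ell+1}\to\R$,
\[
\phi_n(\bx^0,\bx^1,\dots,\bx^\ell)\approxP\E\big[\phi_n(\bx^0,\bZ^1,\dots,\bZ^\ell)\big]\,.
\]
The same holds if (\ref{eq:AMP}) is run with coefficients $\hob_t=\hob_t(\bx^0,\dots,\bx^t)$
such that $\hob_t\approxP\ob_t$.
\end{thm}

\section{Proof of Theorem \ref{thm:sym} (Symmetric AMP)}\label{sec:proof}

We state two lemmas, deduce the theorem, and then prove the lemmas in Section~\ref{sec:lemmas}.

\subsection{Notations}

A sequence of random vectors or matrices is \emph{bounded} if its operator norm is bounded in
probability. Relations $\approxP$ can be added, and multiplied by bounded factors. GOE matrices
are bounded, by Theorem~\ref{thm:norm}.

Let $\bK=(K_{s,t})_{1\le s,t\le\ell}$. This matrix does not depend on $n$, and it is positive
semidefinite as a limit of expected Gram matrices. Define the $n\times\ell$ matrices
\[
\bY=\frac1{\sqrt n}\big[\bZ^1\,|\cdots|\,\bZ^\ell\big]\,,\qquad
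\bM=\frac1{\sqrt n}\big[f_0(\bZ^0)\,|\cdots|\,f_{\ell-1}(\bZ^{\ell-1})\big]\,.
\]
Let $\bB\in\R^{\ell\times\ell}$ have entries $B_{t,t+1}=\ob_t$ for $1\le t<\ell$, and zeros
elsewhere. With this notation, the Gaussian process solves (\ref{eq:AMP}) up to time $\ell$
exactly when $\bA\bM=\bY+\bM\bB$.

\subsection{Planting the Gaussian process}

The first lemma involves only the Gaussian process, and not the matrix $\bA$.

\begin{lem}\label{lem:gauss}
For every uniformly pseudo-Lipschitz sequence $\phi_n$, we have
$\phi_n(\bZ^0,\dots,\bZ^\ell)\approxP\E[\phi_n(\bZ^0,\dots,\bZ^\ell)]$. Moreover,
\begin{equation}\label{eq:gram}
\bM^{\sT}\bM\approxP\bK\,,\qquad \bY^{\sT}\bM\approxP\bK\bB\,.
\end{equation}
\end{lem}

The second lemma says that causality and (\ref{eq:gram}) are enough to make the process an
approximate solution for some GOE matrix. We state it for general $\bK,\bB,\bY,\bM$, since its
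proof starts with a change of variables.

\begin{lem}\label{lem:plant}
Let $\bK\in\R^{\ell\times\ell}$ be a fixed positive semidefinite matrix, and let
$\bB\in\R^{\ell\times\ell}$ be bounded. Let $\bY\in\R^{n\times\ell}$ have i.i.d.\
$\normal(0,\bK/n)$ rows. Suppose that, for each $t$, column $t$ of $\bM\in\R^{n\times\ell}$ is a
measurable function of the first $t-1$ columns of $\bY$, and that (\ref{eq:gram}) holds. Then
$\bY$ can be coupled with a matrix $\bA\sim\GOE(n)$ so that
\[
\bA\bM\approxP\bY+\bM\bB\,.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
We treat general coefficients $\hob_t$, which includes the case $\hob_t=\ob_t$. The iterates and
the $\hob_t$ are functions of $\bA$, so both the hypotheses and the conclusion depend only on the
law of $\bA$. We may thus use the matrix of Lemma~\ref{lem:plant}. For $0\le t<\ell$, it gives
\[
\bZ^{t+1}=\bA f_t(\bZ^t)-\ob_tf_{t-1}(\bZ^{t-1})+\sqrt n\,\br^t\,,\qquad\br^t\approxP0\,.
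\]
Subtract this from the recursion for $\bx^{t+1}$. Let $\Delta_t=\|\bx^t-\bZ^t\|_2/\sqrt n$, with
$\Delta_{-1}=\Delta_0=0$, and let $L$ bound the Lipschitz constants of $f_0,\dots,f_{\ell-1}$. Then
\[
\Delta_{t+1}\le L\|\bA\|_{\op}\,\Delta_t+L|\hob_t|\,\Delta_{t-1}
+|\hob_t-\ob_t|\,\|\bM\|_{\op}+\|\br^t\|_2\,.
\]
Here $\bA$ and $\hob_t$ are bounded, and so is $\bM$ by (\ref{eq:gram}). By induction,
$\Delta_t\approxP0$ for all $t\le\ell$. The vectors $\bZ^t/\sqrt n$ are bounded, hence so are the
$\bx^t/\sqrt n$, and (\ref{eq:PL}) yields
$\phi_n(\bx^0,\dots,\bx^\ell)\approxP\phi_n(\bZ^0,\dots,\bZ^\ell)$. Now apply
Lemma~\ref{lem:gauss}.
\end{proof}

\subsection{Proof of the Lemmas}\label{sec:lemmas}

\subsubsection{Proof of Lemma \ref{lem:gauss}}

Write $[\bZ^1|\cdots|\bZ^\ell]=\bG\bK^{1/2}$, where $\bG\in\R^{n\times\ell}$ has i.i.d.\
$\normal(0,1)$ entries. By (\ref{eq:PL}) and (A3), the function
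$\bG\mapsto\phi_n(\bx^0,\bG\bK^{1/2})$ is locally Lipschitz, and its gradient has norm at most
$Cn^{-1/2}\big(1+(\|\bG\|_F/\sqrt n)^{k-1}\big)$, with $C$ independent of $n$. Each moment of
$\|\bG\|_F/\sqrt n$ is bounded in $n$. By Theorem~\ref{thm:poincare} the function has variance
$O(1/n)$, which is the first claim.

By (A2)--(A4), $\|f_t(0)\|_2\le\E\|f_t(\bZ^t)\|_2+L\,\E\|\bZ^t\|_2=O(\sqrt n)$, and hence
$\|f_t(\bz)\|_2\le C(\sqrt n+\|\bz\|_2)$. By Cauchy--Schwarz, the functions
$\<f_s(\bz^s),f_t(\bz^t)\>/n$ and $\<\bz^s,f_t(\bz^t)\>/n$ are then uniformly pseudo-Lipschitz
of order $2$. So $\bM^{\sT}\bM$ and $\bY^{\sT}\bM$ concentrate around their means. The first mean
tends to $\bK$ by (\ref{eq:SE}). The second equals $\bK\bB$: its first column is zero because
$f_0(\bx^0)$ is deterministic, and for $t\ge1$ its $(s,t+1)$ entry is
\[
\frac1n\E\<\bZ^s,f_t(\bZ^t)\>=K_{s,t}\,\ob_t\,.
\]
This is Lemma~\ref{lem:stein} if $K_{t,t}>0$, and both sides vanish if $K_{t,t}=0$. \qed

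\subsubsection{Proof of Lemma \ref{lem:plant}}

\paragraph{Change of variables.}
There is an invertible upper triangular matrix $\bC$ such that $\bC^{\sT}\bK\bC$ is diagonal
with entries in $\{0,1\}$. Indeed, with $(\be_t)$ the standard basis of $\R^\ell$, take
successively as columns $\bc_t=\be_t-\sum_{s<t}\<\bc_s,\bK\be_t\>\bc_s$, rescaled so that
$\<\bc_t,\bK\bc_t\>=1$ unless $\bK\bc_t=0$. Since $\bC$ is triangular and does not depend on $n$,
the hypotheses and the conclusion of the lemma are invariant under
\[
(\bY,\bM,\bK,\bB)\longmapsto(\bY\bC,\ \bM\bC,\ \bC^{\sT}\bK\bC,\ \bC^{-1}\bB\bC)\,.
\]
We may therefore assume that $\bK$ is diagonal with entries in $\{0,1\}$.

The columns $\by_t\sim\normal(0,K_{t,t}\id_n/n)$ of $\bY$ are now independent, and the columns
of $\bM$ satisfy $\|\bm_t\|_2^2\approxP K_{t,t}$. In particular $\bY$ and $\bM$ are bounded,
$\bY\bK=\bY$, and $\bM\bK\approxP\bM$. Put $\bq_t=\bm_t/\|\bm_t\|_2$ if $K_{t,t}=1$ and
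$\bm_t\neq0$, and $\bq_t=0$ otherwise. Then $\bq_t$ is a function of $\by_1,\dots,\by_{t-1}$,
the matrix $\bQ=[\bq_1|\cdots|\bq_\ell]$ satisfies $\bQ\approxP\bM$, and
\begin{equation}\label{eq:orth}
\<\bq_s,\bq_t\>\approxP0\quad(s<t)\,,\qquad\<\bq_s,\by_t\>\approxP0\quad(s\le t)\,.
\end{equation}
The first relation comes from (\ref{eq:gram}). The second holds because $\by_t$ is independent
of $\bq_s$, so that $\E[\<\bq_s,\by_t\>^2]\le1/n$.

\paragraph{Construction.}
Let $\bA_{\ell+1}=\bW\sim\GOE(n)$ be independent of $\bY$, and let
$\bP_t=\id_n-\bq_t\bq_t^{\sT}$. For $t=\ell,\dots,1$, define
\begin{equation}\label{eq:plant}
\bA_t=\bP_t\bA_{t+1}\bP_t+\by_t\bq_t^{\sT}+\bq_t\by_t^{\sT}
-(2-\sqrt2)\<\bq_t,\by_t\>\,\bq_t\bq_t^{\sT}\,.
\end{equation}
We claim that \emph{$\bA_t$ has law $\GOE(n)$ and is independent of $(\by_1,\dots,\by_{t-1})$.}

This is true for $t=\ell+1$. If it is true for $t+1$, then $\bA_{t+1}$, $\by_t$ and
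$(\by_1,\dots,\by_{t-1})$ are mutually independent. Fix the values of $\by_1,\dots,\by_{t-1}$,
and with them $\bq_t$. If $\bq_t=0$, then $\bA_t=\bA_{t+1}$. Otherwise, work in an orthonormal
basis whose first vector is $\bq_t$. In this basis $\bA_{t+1}$ is still $\GOE(n)$, and the
coordinates $\xi_1,\dots,\xi_n$ of $\by_t$ are i.i.d.\ $\normal(0,1/n)$ and independent of it.
Formula (\ref{eq:plant}) overwrites the first row and column of $\bA_{t+1}$ with
$(\sqrt2\,\xi_1,\xi_2,\dots,\xi_n)$. In both cases $\bA_t\sim\GOE(n)$, whatever the fixed values
were. This proves the claim. We take $\bA=\bA_1$.

\paragraph{Evaluation.}
By (\ref{eq:orth}), the last term of (\ref{eq:plant}) is $\approxP0$, and
$\bP_s\bq_t\approxP\bq_t$, $\bP_s\by_t\approxP\by_t$ for $s<t$. The terms added at step $t$ are
thus asymptotically unchanged by the projections $\bP_{t-1},\dots,\bP_1$ applied afterwards.
Unrolling (\ref{eq:plant}) gives
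\begin{equation}\label{eq:expand}
\bA\approxP\bPi^{\sT}\bW\bPi+\bY\bQ^{\sT}+\bQ\bY^{\sT}\,,\qquad\bPi=\bP_\ell\cdots\bP_1\,.
\end{equation}
For the same reason, $\bPi\bq_t\approxP\bP_\ell\cdots\bP_t\bq_t=0$ for each $t$, that is,
$\bPi\bQ\approxP0$. Multiply (\ref{eq:expand}) by $\bQ$ on the right, and use
$\bQ\approxP\bM$ and (\ref{eq:gram}). All factors being bounded, we obtain
\[
\bA\bM\approxP\bY\bM^{\sT}\bM+\bM\bY^{\sT}\bM\approxP\bY\bK+\bM\bK\bB\approxP\bY+\bM\bB\,,
\]
as required. \qed

\section{Proof of Theorem \ref{thm:asym} and Corollary \ref{coro:emp} (Asymmetric AMP)}
\label{sec:asym}

We embed the iteration in a symmetric one of dimension $N=m+n$, following \cite{JM13,BMN20}.
(The proof of Theorem~\ref{thm:sym} applies unchanged along any sequence of dimensions tending
to infinity.) Let $\kappa=\sqrt{N/m}$, which has a finite positive limit. Let $\bW_1,\bW_2$ be
the diagonal blocks, of sizes $m$ and $n$, of a $\GOE(N)$ matrix independent of $\bA$. For
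$(\bv,\bu)\in\R^m\times\R^n$, set
\[
\bar\bA=\begin{bmatrix}\bW_1&\bA/\kappa\\ \bA^{\sT}/\kappa&\bW_2\end{bmatrix},\quad
\bx^0=\begin{bmatrix}0\\ \bu^0\end{bmatrix},\quad
f_{2t}(\bv,\bu)=\kappa\begin{bmatrix}0\\ e_t(\bu)\end{bmatrix},\quad
f_{2t+1}(\bv,\bu)=\kappa\begin{bmatrix}g_t(\bv)\\0\end{bmatrix}.
\]
Then $\bar\bA\sim\GOE(N)$, and (A2), (A3) hold. Since $\kappa^2/N=1/m$, an induction comparing
(\ref{eq:SE}) with (\ref{eq:SEasym}) shows that (A4) holds, with
\[
K_{2s+1,2t+1}=\Sigma_{s,t}\,,\qquad K_{2s,2t}=\Tau_{s,t}\,,\qquad K_{2s,2t+1}=0\,.
\]
Consequently the upper blocks of the $\bZ^{2t+1}$ and the lower blocks of the $\bZ^{2t}$ have
the joint law of the $\bZ_\sigma^t$ and the $\bZ_\tau^t$. The Onsager coefficients of the
symmetric iteration are $\ob_t/\kappa$ at time $2t$ and $\od_t/\kappa$ at time $2t+1$, with
$\ob_t,\od_t$ as in (\ref{eq:ons}); at times of zero variance we choose these values.

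The upper block of (\ref{eq:AMP}) at time $2t$ is now (\ref{eq:v}), and its lower block at time
$2t+1$ is (\ref{eq:u}). Hence $\bv^t$ is the upper block of $\bx^{2t+1}$, and $\bu^t$ is the
lower block of $\bx^{2t}$. Composing $\phi_n$ with these coordinate projections preserves the
uniform pseudo-Lipschitz property, so Theorem~\ref{thm:sym} with $\ell=2t$ gives
Theorem~\ref{thm:asym}. Its last assertion, with coefficients $\hob_t/\kappa$ and
$\hod_t/\kappa$, gives Corollary~\ref{coro:emp}. \qed

\appendix

\section{Some useful tools}\label{app:tools}

\begin{thm}[\cite{BY88}]\label{thm:norm}
If $\bW\sim\GOE(n)$, then $\|\bW\|_{\op}\to2$ in probability.
\end{thm}

\begin{thm}[Gaussian Poincar\'e inequality; see \cite{BLM13}]\label{thm:poincare}
If $\bz\sim\normal(0,\id_d)$ and $\psi:\R^d\to\R$ is locally Lipschitz with polynomial growth,
then $\operatorname{Var}[\psi(\bz)]\le\E\|\nabla\psi(\bz)\|_2^2$.
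\end{thm}

\begin{lem}[Stein's lemma \cite{Ste81}]\label{lem:stein}
Let $(\bZ^1,\bZ^2)\sim\normal(0,\bK\otimes\id_n)$ with $K_{2,2}>0$, and let $f:\R^n\to\R^n$ be
Lipschitz. Then $\E\<\bZ^1,f(\bZ^2)\>=K_{1,2}\,\E[\dv f(\bZ^2)]$.
\end{lem}

\begin{proof}
The vector $\bZ^1-(K_{1,2}/K_{2,2})\bZ^2$ is centered and independent of $\bZ^2$. Integration by
parts in each coordinate gives $\E\<\bZ^2,f(\bZ^2)\>=K_{2,2}\,\E[\dv f(\bZ^2)]$.
\end{proof}

\begin{thebibliography}{DGPZ26}

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities: A nonasymptotic
theory of independence}, Oxford University Press, 2013.

\bibitem[BLM15]{BLM15}
M.~Bayati, M.~Lelarge, and A.~Montanari, \emph{Universality in polytope phase transitions and
message passing algorithms}, Ann. Appl. Probab. \textbf{25} (2015), 753--822.

\bibitem[BM11]{BM11}
M.~Bayati and A.~Montanari, \emph{The dynamics of message passing on dense graphs, with
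applications to compressed sensing}, IEEE Trans. Inform. Theory \textbf{57} (2011), 764--785.

\bibitem[BMN20]{BMN20}
R.~Berthier, A.~Montanari, and P.-M. Nguyen, \emph{State evolution for approximate message
passing with non-separable functions}, Inf. Inference \textbf{9} (2020), 33--79.
Statements are numbered as in arXiv:1708.03950.

\bibitem[Bol14]{Bol14}
E.~Bolthausen, \emph{An iterative construction of solutions of the TAP equations for the
Sherrington--Kirkpatrick model}, Comm. Math. Phys. \textbf{325} (2014), 333--366.

\bibitem[BY88]{BY88}
Z.~D. Bai and Y.~Q. Yin, \emph{Necessary and sufficient conditions for almost sure convergence
of the largest eigenvalue of a Wigner matrix}, Ann. Probab. \textbf{16} (1988), 1729--1741.

\bibitem[CSX26]{CSX26}
Y.~Chen, Y.~Shen, and X.~Xu, \emph{Approximate message passing with random initialization for
phase retrieval}, arXiv:2608.01654 (2026).

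\bibitem[DGPZ26]{DGPZ26}
Y.~Dandi, D.~Gamarnik, F.~Pernice, and L.~Zdeborov\'a, \emph{Rigorous asymptotics for
first-order algorithms through the dynamical cavity method}, arXiv:2603.14573 (2026).

\bibitem[DMM09]{DMM09}
D.~L. Donoho, A.~Maleki, and A.~Montanari, \emph{Message-passing algorithms for compressed
sensing}, Proc. Natl. Acad. Sci. USA \textbf{106} (2009), 18914--18919.

\bibitem[FVRS22]{FVRS22}
O.~Y. Feng, R.~Venkataramanan, C.~Rush, and R.~J. Samworth, \emph{A unifying tutorial on
approximate message passing}, Found. Trends Mach. Learn. \textbf{15} (2022), 335--536.

\bibitem[JM13]{JM13}
A.~Javanmard and A.~Montanari, \emph{State evolution for general approximate message passing
algorithms, with applications to spatial coupling}, Inf. Inference \textbf{2} (2013), 115--144.

\bibitem[Lu21]{Lu21}
Y.~M. Lu, \emph{Householder Dice: A matrix-free algorithm for simulating dynamics on Gaussian
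and random orthogonal ensembles}, arXiv:2101.07464 (2021).

\bibitem[LW22]{LW22}
G.~Li and Y.~Wei, \emph{A non-asymptotic framework for approximate message passing in spiked
models}, arXiv:2208.03313 (2022).

\bibitem[LWF25]{LWF25}
M.~Lovig, T.~Wang, and Z.~Fan, \emph{On universality of non-separable approximate message
passing algorithms}, arXiv:2506.23010 (2025).

\bibitem[Pan26]{Pan26}
A.~Panahi, \emph{A Gaussian comparison theorem for training dynamics in machine learning},
arXiv:2603.09310 (2026).

\bibitem[Ree25]{Ree25}
G.~Reeves, \emph{Dimension-free bounds for generalized first-order methods via Gaussian
coupling}, arXiv:2508.10782 (2025).

\bibitem[RNR24]{RNR24}
R.~Rossetti, B.~Nazer, and G.~Reeves, \emph{Linear operator approximate message passing
(OpAMP)}, arXiv:2405.08225 (2024).

\bibitem[Ste81]{Ste81}
C.~M. Stein, \emph{Estimation of the mean of a multivariate normal distribution}, Ann. Statist.
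\textbf{9} (1981), 1135--1151.

\end{thebibliography}

\end{document}
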